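\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\Mod{\mathop{\rm Mod}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\fd{\mathop{\rm fd}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Tor{\mathop{\rm Tor}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}

\title{\Large \bf Flat Injective Envelopes and Injective (Gorenstein) Flat Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
We give a short proof of the theorem of Enochs and Huang which characterizes the
flatness of the injective envelope of a left and right Noetherian ring by the
injective envelopes of (Gorenstein) flat and torsionfree modules and by the
(Gorenstein) flat covers of injective and cotorsion modules. One explicit embedding
into a product of character modules yields all the statements on envelopes,
including their left-right symmetry and the accompanying formula for flat
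dimensions. The statements on covers then follow from the definition of a cover.
The proof only requires the ring to be left and right coherent.
\end{abstract}

\vspace{0.5cm}

{\bf 1. Introduction}

\vspace{0.2cm}

All rings considered here have an identity, and all modules are unital. Left and
right modules over a ring $R$ form the categories $\Mod R$ and $\Mod R^{op}$. We write
$E^0(M)$, $\fd M$ and $\id M$ for the injective envelope, the flat dimension and the
injective dimension of a module $M$.

Morita proved in [Mo, Theorem 1] that, over a left Noetherian ring, the flatness of
$E^0(_RR)$ forces that of $E^0(R_R)$. Hoshino pointed out in [Ho] that Morita's argument
makes this condition symmetric over left and right coherent rings. For commutative
Noetherian rings, Cheatham and Enochs showed in [ChE] that it passes from $R$ to all
flat modules, and further characterizations were found in [KS]. Its relation to the
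submodules of flat modules was studied in [GT].

Let $R$ be left and right Noetherian. Enochs and Huang proved that $\fd E^0(_RR)$ bounds
the flat dimension of the injective envelope of each Gorenstein flat left module
([EH, Theorem 4.1]). Their main theorem ([EH, Theorem 4.5]) is a list of conditions, on
envelopes and covers on either side, each equivalent to the flatness of $E^0(_RR)$.
Their proof first develops a duality between preenvelopes and precovers and uses it
to obtain the bound. It then quotes Morita's theorem for the symmetry. Finally it
treats the flat and the Gorenstein flat cases in two parallel theorems, using
push-outs, pull-backs, Wakamatsu's lemma and Holm's closure theorem for Gorenstein flat
modules. Later Huang extended the bound to left Noetherian rings and to all terms of a
minimal injective coresolution, by direct limits and transfinite induction
([Hu, Corollary 3.2]).

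In this paper we prove both results of [EH] without these tools. The observation is
that, if $_RR\subseteq W$ and $N$ is a right module with $\Tor_1^R(N,W/R)=0$, then $N$
embeds in $N\otimes_RW$, and hence in a product of copies of the character module of
$W$. Thus a flat injective module containing $_RR$ gives, in one step, a flat injective
module containing any given 1-torsionfree right module. Since $R_R$ is such a module,
the step can be repeated from right to left. So the symmetry and the passage from $R$
to flat modules, which are separate inputs in [EH], are special cases of a single
implication.

The ingredients are classical. Lemma 3.1 is a form of results of Lambek [L], Fieldhouse
[F] and Cheatham and Stone [ChS], and we include its proof. The idea of changing sides
by dualizing a flat injective module goes back to Morita, and products of copies of the
character module of $E^0(_RR)$ occur in the proofs of [EH, Theorem 4.1] and
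[Hu, Lemma 4.4]. Our treatment of covers replaces the two diagrams in the proof of
[EH, Theorem 4.3] by standard lifting arguments. What we contribute is the reduction of
the whole theorem to the embedding above. Beyond textbook facts, we quote only the
existence of flat and Gorenstein flat covers, which the statement itself presupposes.

The plan of the paper is the following.

Section 2 recalls the definitions. In Section 3 we construct the embedding over a left
coherent ring. In Section 4 we deduce the bound and the list of equivalent conditions
for every left and right coherent ring, and so in particular for the rings considered
in [EH].

\vspace{0.5cm}

{\bf 2. Preliminaries}

\vspace{0.2cm}

This section fixes the terminology, which agrees with that of [EH]. Each definition has
an opposite version, obtained by interchanging left and right. A ring is {\it left
coherent} if its finitely generated left ideals are finitely presented; this holds for
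left Noetherian rings.

\vspace{0.2cm}

{\bf Definition 2.1.} ([E]) Let $\mathcal{C}$ be a class of modules. A homomorphism
$p:C\to M$ with $C\in\mathcal{C}$ is a {\it $\mathcal{C}$-cover} if every homomorphism
from a module in $\mathcal{C}$ to $M$ factors through $p$, and every endomorphism $g$ of
$C$ with $pg=p$ is an automorphism.

\vspace{0.2cm}

{\bf Definition 2.2.} ([EJT] and [H]) A left $R$-module is {\it Gorenstein flat} if it
is the image of a differential in an exact complex
$\cdots\to F_1\to F_0\to F_{-1}\to\cdots$ of flat left modules which stays exact when
tensored with any injective right module. The {\it Gorenstein flat dimension} of a
module is the infimum of the lengths of its resolutions by Gorenstein flat modules.

\vspace{0.2cm}

Every left module $M$ has a flat cover $F_0(M)\to M$ ([BEE, Theorem 3]) and, if $R$ is
right coherent, a Gorenstein flat cover $GF_0(M)\to M$ ([EJL, Theorem 2.12]).

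\vspace{0.2cm}

{\bf Definition 2.3.} ([X] and [EH]) A left module $M$ is {\it 1-cotorsion} (resp.
{\it strongly cotorsion}) if $\Ext_R^1(X,M)=0$ for all left modules $X$ of flat
dimension at most one (resp. of finite flat dimension). A right module $N$ is
{\it 1-torsionfree} (resp. {\it strongly torsionfree}) if $\Tor_1^R(N,X)=0$ for the same
modules $X$. With the Gorenstein flat dimension in place of the flat dimension, one
obtains the {\it 1-Gorenstein} and {\it strongly Gorenstein cotorsion} and
{\it torsionfree} modules.

\vspace{0.2cm}

{\it Remark} 2.4. We will use the following immediate facts.

(1) If $M$ embeds in an injective module $Q$, then $E^0(M)$ is isomorphic to a direct
summand of $Q$, so $\fd E^0(M)\leq\fd Q$.

(2) A flat module $F$ is Gorenstein flat, by the complex $0\to F\xrightarrow{1}F\to 0$.
A Gorenstein flat module is a submodule of a flat one. So an injective Gorenstein flat
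module is a direct summand of a flat module, and is flat.

(3) Each of the four classes of torsionfree modules in Definition 2.3 contains the flat
modules and is contained in the class of 1-torsionfree modules. Injective modules are
strongly (Gorenstein) cotorsion, and strongly (Gorenstein) cotorsion modules are
1-(Gorenstein) cotorsion.

\vspace{0.5cm}

{\bf 3. Embeddings into products of character modules}

\vspace{0.2cm}

In this section, $R$ is a left coherent ring. We put
$(-)^+=\Hom_{\mathbb{Z}}(-,\mathbb{Q}/\mathbb{Z})$. This functor is exact, and each
non-zero element of an abelian group $A$ has non-zero image under some $\chi\in A^+$.
For a set $I$, we write $W^I$ and $W^{(I)}$ for the product and the direct sum of copies
of $W$ indexed by $I$.

\vspace{0.2cm}

{\bf Lemma 3.1.} {\it For every $W\in\Mod R$ and every set $I$,
$$\id\,(W^+)^I\leq\fd W\qquad\text{and}\qquad\fd\,(W^+)^I\leq\id W.$$}

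{\it Proof.} The contravariant functor $W\mapsto(W^+)^I$ is exact. By applying it to
resolutions, we see that it is enough to show that it takes flat modules to injective
ones and injective modules to flat ones. Put $U=W^{(I)}$, so that $(W^+)^I\cong U^+$.

If $W$ is flat, then so is $U$. Hence $\Hom_{R^{op}}(-,U^+)\cong(-\otimes_RU)^+$ is
exact, and $U^+$ is injective.

Let $W$ be injective and let $J$ be a finitely generated left ideal. A homomorphism
$J\to U$ has its image in a finite direct sum of copies of $W$, so it extends to $R$.
Thus $\Hom_R(J,U)^+\to\Hom_R(R,U)^+$ is monic. The natural map
$$U^+\otimes_RX\to\Hom_R(X,U)^+,\qquad
\varphi\otimes x\mapsto\bigl(f\mapsto\varphi(f(x))\bigr),$$
is bijective for $X=R$. Both sides are right exact in $X$, so it is bijective for every
finitely presented $X$, in particular for $X=J$. Therefore
$U^+\otimes_RJ\to U^+\otimes_RR$ is monic for all such $J$, which means that $U^+$ is
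flat. \hfill{$\square$}

\vspace{0.2cm}

The next result is the only construction that we need.

\vspace{0.2cm}

{\bf Proposition 3.2.} {\it Let $W$ be a left $R$-module containing $_RR$, and let $N$ be
a right $R$-module with $\Tor_1^R(N,W/R)=0$. Then $N$ embeds in a right $R$-module $V$
with $\id V\leq\fd W$ and $\fd V\leq\id W$.}

\vspace{0.2cm}

{\it Proof.} By the hypothesis on $\Tor_1$, the map $N\to N\otimes_RW$,
$x\mapsto x\otimes 1$, is monic. Put $I=(N\otimes_RW)^+$ and $V=(W^+)^I$. Each $\chi\in I$
gives a homomorphism of right modules
$$\theta_\chi:N\to W^+,\qquad\theta_\chi(x)(w)=\chi(x\otimes w).$$
If $x\neq 0$, then $\chi(x\otimes 1)\neq 0$ for some $\chi$, and so
$\theta_\chi(x)\neq 0$. Hence $(\theta_\chi)_{\chi\in I}:N\to V$ is monic. Lemma 3.1
gives the two inequalities. \hfill{$\square$}

\vspace{0.5cm}

{\bf 4. Flatness of envelopes and injectivity of covers}

\vspace{0.2cm}

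From now on $R$ is left and right coherent, so Proposition 3.2 is available on both
sides. Applying it twice gives the bound of [EH, Theorem 4.1].

\vspace{0.2cm}

{\bf Theorem 4.1.} {\it As $F$ runs over the flat and $G$ over the Gorenstein flat left
$R$-modules,
$$\fd E^0(_RR)=\sup_F\,\fd E^0(F)=\sup_G\,\fd E^0(G).$$}

{\it Proof.} Put $n=\fd E^0(_RR)$. Proposition 3.2, with $W=E^0(_RR)$, embeds $R_R$ in a
flat module $V$ with $\id V\leq n$. Its opposite version, with $V$ in the role of $W$,
embeds any flat left module in an injective module $Q$ with $\fd Q\leq n$. By Remark
2.4(1) and (2), $\fd E^0(G)\leq n$ for every Gorenstein flat $G$. This suffices, as $_RR$
is flat and flat modules are Gorenstein flat. \hfill{$\square$}

\vspace{0.2cm}

We come to the main theorem, with the conditions numbered as in [EH, Theorem 4.5]. A
condition containing ``(Gorenstein)'' may be read with or without that word; both
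readings belong to the list.

\vspace{0.2cm}

{\bf Theorem 4.2.} {\it Let $R$ be a left and right coherent ring. The conditions below
on left $R$-modules, and their opposite versions $(i)^{op}$ and $(Gi)^{op}$ on right
$R$-modules $(1\leq i\leq 7)$, are all equivalent.

(1) $E^0(_RR)$ is flat.

(2) (Gorenstein) flat modules have flat injective envelopes.

(3) 1-torsionfree modules have (Gorenstein) flat injective envelopes.

(4) Strongly torsionfree modules have (Gorenstein) flat injective envelopes.

(5) 1-cotorsion modules have injective flat covers.

(6) Strongly cotorsion modules have injective flat covers.

(7) Injective modules have injective flat covers.

(G1) $E^0(_RR)$ is Gorenstein flat.

(G2) (Gorenstein) flat modules have Gorenstein flat injective envelopes.

(G3) 1-Gorenstein torsionfree modules have (Gorenstein) flat injective envelopes.

(G4) Strongly Gorenstein torsionfree modules have (Gorenstein) flat injective envelopes.

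(G5) 1-Gorenstein cotorsion modules have injective Gorenstein flat covers.

(G6) Strongly Gorenstein cotorsion modules have injective Gorenstein flat covers.

(G7) Injective modules have injective Gorenstein flat covers.}

\vspace{0.2cm}

{\it Proof.} By Remark 2.4(2), an injective envelope is flat exactly when it is
Gorenstein flat, so we need not distinguish these two conclusions.

$(1)\Rightarrow(3)^{op}$ The module $W=E^0(_RR)$ is flat and injective, and
$\fd(W/R)\leq 1$. So Proposition 3.2 embeds every 1-torsionfree right module $N$ in a
flat injective module, and $E^0(N)$ is flat.

Taking $N=R_R$ gives $(3)^{op}\Rightarrow(1)^{op}$. After interchanging the sides, we
have the cycle
$$(1)\Rightarrow(3)^{op}\Rightarrow(1)^{op}\Rightarrow(3)\Rightarrow(1).$$
By symmetry it remains to compare (1) with the other conditions on left modules.

Each of (1)--(4) and (G1)--(G4) asserts that $E^0(M)$ is flat for all $M$ in a certain
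class. By Remark 2.4(2) and (3), this class contains $_RR$ and consists of submodules of
1-torsionfree modules. So each of these conditions implies (1) and, by Remark 2.4(1),
follows from (3). Thus all eight are equivalent.

For the remaining conditions, let $\mathcal{C}$ be the class of flat (resp. Gorenstein
flat) left modules.

$(2)\Rightarrow(5)$ (resp. (G5)) Let $p:C\to M$ be a $\mathcal{C}$-cover of a 1-cotorsion
(resp. 1-Gorenstein cotorsion) module, and let $i:C\to E^0(C)$ be the inclusion. By (2),
$E^0(C)$ is flat, so it lies in $\mathcal{C}$. Then $E^0(C)/C$ has flat (resp. Gorenstein
flat) dimension at most one, and $\Ext_R^1(E^0(C)/C,M)=0$. Hence $p=qi$ for some
$q:E^0(C)\to M$. Since $p$ is a cover, $q=ph$ for some $h:E^0(C)\to C$, and $p=phi$ shows
that $hi$ is an automorphism. So $i$ splits and $C$ is injective.

$(5)\Rightarrow(6)\Rightarrow(7)$ and $(G5)\Rightarrow(G6)\Rightarrow(G7)$ hold by
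Remark 2.4(3).

$(7)$ (resp. (G7)) $\Rightarrow(1)$ Let $C\to E^0(_RR)$ be a $\mathcal{C}$-cover. Then $C$
is injective by assumption, and hence flat by Remark 2.4(2). As $_RR\in\mathcal{C}$, the
inclusion $_RR\to E^0(_RR)$ factors through $C$. So $_RR$ embeds in $C$, and $E^0(_RR)$ is
flat by Remark 2.4(1). \hfill{$\square$}

\vspace{0.2cm}

The proof of $(1)\Rightarrow(3)^{op}\Rightarrow(1)^{op}$ uses only left coherence, so it
also recovers Morita's theorem in its one-sided form. We close with a ring to which
Theorem 4.2 applies and [EH, Theorem 4.5] does not.

\vspace{0.2cm}

{\bf Example 4.3.} The polynomial ring $R=K[x_1,x_2,\dots]$ in infinitely many variables
over a field $K$ is coherent and not Noetherian. Its injective envelope is its field of
fractions, which is flat. Hence $F_0(E)$ and $GF_0(E)$ are injective for every injective
$R$-module $E$.

\end{document}
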